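\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gm}{\Gamma}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\tV}{\widetilde{\mathsf{V}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
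\newcommand{\ol}{\overline}
\newcommand{\ind}{\operatorname{in}}
\newcommand{\outd}{\operatorname{out}}
\newcommand{\diag}{\operatorname{diag}}

\title{A matrix-tree theorem for graph coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The arborescence polynomial of a directed graph divides that of any finite covering, and the quotient was recently shown to have non-negative coefficients. We show what these coefficients count, for coverings of every degree. The quotient enumerates explicit families of paths in the base graph, and also an explicit set of spanning forests of the covering graph. This answers a question of Ju, Ni, Wang and Xiao. We also construct a polynomial-time projection from the rooted spanning forests of the covering to those of the base. The preimage of each forest is enumerated by the weight of that forest times one and the same polynomial.
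\end{abstract}

\maketitle

\section{Introduction}

This article gives a combinatorial meaning to the quotient of the spanning tree polynomial of a covering graph by that of its base.

Let $\tG\to\Gm$ be a covering of degree $k$ between finite directed graphs. Give each edge $e$ of $\Gm$, and all its lifts, an indeterminate weight $x_e$. Cimasoni and Kassel~\cite[Theorem~3.6]{CK} proved that a twisted operator on $\tG$ is conjugate to the operator on $\Gm$ twisted by the induced representation. In particular, the Laplacian of $\Gm$ is a direct summand of that of $\tG$. We write $\sQ$ for the determinant of the other summand. For undirected graphs, they deduced that the spanning tree and rooted spanning forest polynomials of the base divide those of the covering~\cite[Theorem~4.3]{CK}. For directed graphs, following an observation of Galashin and Pylyavskyy~\cite{GP}, Chepuri, Dowd, Hardt, Michel, Zhang and Zhang~\cite{CDHMZZ} showed that
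\begin{equation}\label{eq:intro}
\sZ_a(\tG)=\sZ_v(\Gm)\cdot\tfrac1k\,\sQ\,,
\end{equation}
where $\sZ_v$ enumerates the arborescences rooted at $v$, and $a$ is any lift of $v$.

The coefficients of $\sQ$ were conjectured to be non-negative~\cite[Conjecture~1.7]{CDHMZZ}. This was proved for $k=2$ in~\cite{CDHMZZ}, for undirected graphs in~\cite[Theorem~A.1]{CK}, and in general by Ju, Ni, Wang and Xiao~\cite{JNWX}. The last proof is an induction on $\prod_e n_e!$ times the coefficient of $\prod_e x_e^{n_e}$ in $\sQ$. Its authors pose the problem of a direct combinatorial interpretation of the coefficients of the quotient, which is known for double coverings. (Twisted Laplacian determinants also have expansions in traces of holonomies, see~\cite{KL}, but these involve signs.)

\medskip

We now describe our results informally. The precise statements are Theorems~\ref{thm:main}, \ref{thm:proj} and~\ref{thm:forests}.

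A \emph{cascade} consists of an ordering of the vertices of $\Gm$ and a family of paths which together leave each vertex $k-1$ times. The closed paths are attached to points of the fibres, where they must form forests. Our main result is that $\sQ$ is the sum of the weights of all cascades. Moreover, every cascade has a root, and prescribing this root divides the sum by exactly $k$. Hence
\[
\frac{\sZ_a(\tG)}{\sZ_v(\Gm)}=\sum_{X\text{ based cascade}}x^X\,,
\]
with no signs, multiplicities or denominators on the right-hand side.

One may also ask for a correspondence between the trees of $\tG$ and those of $\Gm$. The obvious attempt, which is to lift a tree and then complete it, fails~\cite[Section~2.4]{CDHMZZ}. We go in the other direction. We construct a map $\Pi$ from the rooted spanning forests of $\tG$ to those of $\Gm$ such that
\[
\sum_{\Pi(\tT)=T}x^{\tT}=x^T\cdot\sQ^+\qquad\text{for every }T\,,
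\]
where $\sQ^+$ is the version of $\sQ$ with weights on the roots. This map does not depend on the weights and is computable in polynomial time. Thus the divisibility theorem of~\cite{CK} comes from an explicit partition of the forests of $\tG$. One class of this partition realises the quotient in~\eqref{eq:intro} as the enumerator of a set of spanning forests of $\tG$ with one root in each fibre.

\medskip

Our starting point is the method of~\cite{JNWX}, from which we take three ideas. These are to allow arbitrary maps between fibres of different sizes, to contract self-loops and eliminate vertices, and to eliminate only a vertex whose in-degree does not exceed its out-degree. Proposition~\ref{prop:elim} combines their two reductions into one identity which needs no polarisation. The description by cascades, the combinatorial division by $k$ and the projection $\Pi$ are, to our knowledge, new. Section~\ref{sub:further} records what we do not obtain.

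\medskip

Section~\ref{sec:background} fixes the notation and contains only known material. In Section~\ref{sec:main}, we define cascades, state the main result and prove it. Section~\ref{sec:app} constructs the projection and draws its consequences.

\section{Background on digraphs and coverings}
\label{sec:background}

We first recall the matrix-tree theorem, then the systems of fibres of~\cite{JNWX}, and finally the polynomial $\sQ$ and its relation to arborescences.

\subsection{Digraphs, trees and forests}

A \emph{digraph} $\Gm$ consists of a finite set $\V$ of vertices, an additional vertex $\partial\notin\V$ called the \emph{sink}, a finite set $\D$ of edges, and source and target maps $s\colon\D\to\V$ and $t\colon\D\to\V\cup\{\partial\}$. Self-loops and multiple edges are allowed. An ordinary directed graph is a digraph whose sink is isolated. We write $\D_v=s^{-1}(v)$.

Each edge $e$ carries an indeterminate weight $x_e$. The weight $x^S$ of a family $S$ of edges, or of paths, is the product of the weights of all edges involved, with multiplicity. For a monomial $\mu=\prod_e x_e^{n_e}$, we set
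\[
\outd_v(\mu)=\sum_{s(e)=v}n_e\qquad\text{and}\qquad\ind_v(\mu)=\sum_{t(e)=v}n_e\,.
\]

A \emph{forest} is a set of edges which contains no directed cycle and at most one edge out of each vertex. (A self-loop is a cycle.) Its \emph{roots} are the vertices of $\V$ with no outgoing edge. A \emph{tree} is a forest without roots, so that it leads every vertex to $\partial$. When the sink is isolated, an \emph{arborescence rooted at $v$} is a forest whose only root is $v$. Let $\sZ(\Gm)$ be the sum of the weights of the trees, and $\sZ_v(\Gm)$ that of the arborescences rooted at $v$.

The adjacency matrix and the Laplacian are the $\V\times\V$ matrices
\[
\A_\Gm(u,v)=\sum_{e\colon u\to v}x_e\qquad\text{and}\qquad\Delta_\Gm=\diag\Big(\sum_{e\in\D_v}x_e\Big)_{v\in\V}-\A_\Gm\,.
\]
The matrix-tree theorem~\cite{Tutte,Chaiken} states that $\det\Delta_\Gm=\sZ(\Gm)$. When the sink is isolated, it also states that deleting the row and column $v$ of $\Delta_\Gm$ gives the minor $\sZ_v(\Gm)$.

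Let $\Gm^+$ be obtained from $\Gm$ by adding an edge $\partial_v\colon v\to\partial$ of weight $y_v$ for each $v\in\V$. The trees of $\Gm^+$ correspond to the forests of $\Gm$, with a weight $y_v$ for each root $v$. In particular $\sZ(\Gm^+)\neq0$.

\subsection{Coverings and systems of fibres}

\begin{definition}
A \emph{system of fibres} $F$ over $\Gm$ consists of a finite non-empty set $F_v$ for each $v\in\V$, and of a map $a\mapsto a\cdot e$ from $F_{s(e)}$ to $F_{t(e)}$ for each edge $e$, where $F_\partial=\{\partial\}$. We write $k_v=|F_v|$. The \emph{total digraph} $\tG$ has vertex set $\tV=\bigsqcup_{v\in\V}F_v$ and sink $\partial$. It has an edge of weight $x_e$ from $a$ to $a\cdot e$ for each $e\in\D$ and each $a\in F_{s(e)}$.

The system is a \emph{covering of degree $k$} if $\V\neq\emptyset$, the sink is isolated, $k_v=k$ for all $v\in\V$, and all the maps are bijective.
\end{definition}

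These systems are the opfibrations of~\cite{BV}. A system over $\Gm$ extends uniquely to $\Gm^+$. We fix once and for all \emph{reference orders} on $\V$ and on $\tV$, both denoted by $<$, and we let $o_v$ be the smallest point of $F_v$.

\subsection{The quotient polynomial}

The functions on $\tV$ which are constant on each fibre form an invariant subspace for $\Delta_{\tG}$, on which it acts as $\Delta_\Gm$. Let $\sQ\in\Z[x]$ be the determinant of the induced operator on the quotient space. Then
\begin{equation}\label{eq:factor}
\sZ(\tG)=\sZ(\Gm)\cdot\sQ\,.
\end{equation}
In the quotient, the fibre $F_v$ contributes $k_v-1$ rows, whose entries are linear forms in the weights of $\D_v$. Hence every monomial $\mu$ of $\sQ$ satisfies $\outd_v(\mu)=k_v-1$ for all $v$. The corresponding polynomial for $\Gm^+$ is denoted by $\sQ^+$, and it specialises to $\sQ$ at $y=0$. For a connected covering, $\sQ$ is the twisted determinant $\det\Delta_\Gm^\rho$ of~\cite{CK}, where $1\oplus\rho$ is the permutation representation on a fibre.

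\begin{lemma}\label{lemma:cofactor}
Let $\tG\to\Gm$ be a covering. Let $\Lambda$ be a diagonal $\V\times\V$ matrix over $\Q(x)$ with $\det(\Lambda-\A_\Gm)=0$, and let $\widetilde\Lambda$ be its lift to $\tV$. Then the minor of $M=\widetilde\Lambda-\A_{\tG}$ obtained by deleting the row and column $a$ depends only on the fibre containing $a$.
\end{lemma}

\begin{proof}
Choose a non-zero null column vector and a non-zero null row vector of $\Lambda-\A_\Gm$. Let $h$ and $\pi$ be their lifts to $\tV$, which are constant on fibres. Then $Mh=0$, and $\pi M=0$ because the maps are bijective. If $M$ has corank one, its adjugate is a scalar multiple of $h\pi$. Otherwise the adjugate vanishes. In both cases its diagonal is constant on fibres.
\end{proof}

This gives~\eqref{eq:intro}, which is~\cite[Theorem~1.3]{CDHMZZ}. Indeed, add a single edge $v\to\partial$ to $\Gm$, and extract the coefficient of its weight in~\eqref{eq:factor}. We get $\sum_{a\in F_v}\sZ_a(\tG)=\sZ_v(\Gm)\,\sQ$, and the $k$ terms on the left are equal by Lemma~\ref{lemma:cofactor} applied to the Laplacian.

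\section{A positive formula for the quotient}
\label{sec:main}

Cascades are defined in Section~\ref{sub:cascades}, and the main theorem is stated and illustrated in Section~\ref{sub:main}. Section~\ref{sub:elim} explains how to eliminate a vertex, and Section~\ref{sub:proof} contains the proof. Throughout, $F$ is a system of fibres over a digraph $\Gm$.

\subsection{Cascades}
\label{sub:cascades}

Let $\prec$ be a total order on $\V$, in general different from $<$. We extend it by putting $\partial$ last.

\begin{definition}
A \emph{link at $v\in\V$} is a path $\gamma=(e_1,\dots,e_n)$ in $\Gm$, with $n\ge1$ and source $v$, such that:
\begin{itemize}
\item its target is $\succeq v$, and its inner vertices $t(e_1),\dots,t(e_{n-1})$ are all $\prec v$;
\item between any two inner visits to the same vertex $u$, it visits a vertex $\succ u$.
\end{itemize}
The link is \emph{closed} if its target is $v$, and \emph{open} otherwise.
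\end{definition}

There are finitely many links, since the last of the inner vertices for $\prec$ is visited only once, and the same holds on either side of that visit.

\begin{definition}
A \emph{layered forest} is a family $\varphi=(\varphi_v)_{v\in\V}$, where $\varphi_v$ assigns a closed link $\varphi_v(a)$ at $v$ to some of the points $a\in F_v$, in such a way that the arrows
\[
a\longrightarrow a*\varphi_v(a)
\]
form a forest on $F_v$. Here $a*\gamma$ is obtained from $a$ by applying the edges of $\gamma$ one after the other and, at each inner vertex $u$, replacing the current point by the root of its component in the forest $\varphi_u$.
\end{definition}

This is not circular, because the inner vertices of a link at $v$ precede $v$.

\begin{definition}\label{def:cascade}
A \emph{cascade} is a triple $X=(\prec,\varphi,w)$ made of a total order on $\V$, a layered forest, and a finite sequence $w_v$ of open links at $v$ for each $v\in\V$. Its weight $x^X$ is the product of the weights of all the links in $\varphi$ and $w$. We require that:
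\begin{enumerate}[(C1)]
\item $\outd_v(x^X)=k_v-1$ for all $v\in\V$;
\item whenever $u\prec v$ but $v<u$, the sequences $w_{u'}$ with $u'\succeq u$ contain in total more than $|w_v|$ links with target $v$.
\end{enumerate}
\end{definition}

Suppose that $F$ is a covering, and let $z$ be the last vertex of $\V$ for $\prec$. No link passes through $z$, and there is no open link at $z$. By (C1), the forest $\varphi_z$ has $k-1$ arrows, and hence exactly one root. We call it the \emph{root} of the cascade, and we say that the cascade is \emph{based} if its root is $o_z$.

\subsection{The main result}
\label{sub:main}

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item For every system of fibres, $\sQ=\sum_X x^X$, the sum being over all cascades.
\item For every covering $\tG\to\Gm$, every $v\in\V$ and every $a\in F_v$,
\[
\sZ_a(\tG)=\sZ_v(\Gm)\sum_{X\ \mathrm{based}}x^X\,.
\]
\end{enumerate}
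\end{theorem}

We give a consequence and two examples before turning to the proof. View an undirected graph $\sG$ as a digraph $\Gm$ in which each edge appears with both orientations, the two weights being set equal. The spanning tree and rooted spanning forest polynomials of~\cite{CK} are then $\sZ_{\mathit{ST}}(\sG)=\sZ_v(\Gm)$ and $\sZ_{\mathit{RSF}}(\sG)=\sZ(\Gm^+)|_{y=1}$. Theorem~\ref{thm:main} and~\eqref{eq:factor} therefore identify both quotients of~\cite[Theorem~4.3]{CK}.

\begin{corollary}
Let $\widetilde\sG$ be a finite covering of a finite connected graph $\sG$. Then the quotient $\sZ_{\mathit{ST}}(\widetilde\sG)/\sZ_{\mathit{ST}}(\sG)$ enumerates the based cascades over $\Gm$, and the quotient $\sZ_{\mathit{RSF}}(\widetilde\sG)/\sZ_{\mathit{RSF}}(\sG)$ enumerates the cascades over $\Gm^+$, with $y=1$.\qed
\end{corollary}

\begin{example}
For a double covering, (C1) says that the edges of a cascade form a vector field, that is, a choice of one edge out of each vertex. The vector field determines the order and the links, and each of its cycles is a single closed link. This link can be attached to either point of its fibre if it exchanges the two sheets, and to neither point otherwise. We recover the formula for double coverings of~\cite[Section~4]{CDHMZZ}.
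\end{example}

\begin{example}
Let $\V=\{1<2\}$, with self-loops $p$ at $1$ and $q$ at $2$, and edges $b\colon1\to2$ and $c\colon2\to1$. We use the same letters for the weights. Let both fibres be $\Z/3\Z$, with $p,q$ acting by $i\mapsto i+1$ and $b,c$ by the identity. Diagonalising the $\Z/3\Z$-action gives
\[
\tfrac13\sQ=3p^2q^2+3p^2cq+3pbq^2+p^2c^2+2pbcq+b^2q^2\,.
\]
A cascade of weight $pbcq$ has $1\prec2$, no open link, and $p$ attached to some point $i\in F_1$. The closed link $(c,b)$ sends $i$ to $i+1$ and fixes the other two points of $F_2$, so it must be attached to $i$. The link $q$ is then attached to $i+1$ or to $i+2$, and the remaining point is the root. This gives six cascades, two of which are based.

A cascade of weight $p^2cq$ has $2\prec1$ and $w_2=(c)$. There are three choices for $\varphi_2$, and one for $\varphi_1$ once its root is prescribed. This gives three based cascades.
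\end{example}

\subsection{Eliminating a vertex}
\label{sub:elim}

Fix $u\in\V$. A \emph{letter} is an edge out of $u$ which is not a self-loop, and $\delta_u$ denotes the sum of the weights of the letters. An edge \emph{enters} $u$ if it has target $u$ and is not a self-loop.

The digraph $\Gm/u$ has vertex set $\V\setminus\{u\}$. Its edges are the edges of $\Gm$ not incident to $u$, together with one \emph{shortcut} $eg\colon s(e)\to t(g)$ for each edge $e$ entering $u$ and each letter $g$. Shortcuts have their own indeterminates $x_{eg}$. A bar denotes the substitution $x_{eg}=x_ex_g$.

A \emph{local forest} at $u$ is a forest $\varphi$ of $\tG$ made of lifts of self-loops at $u$. Let $B_\varphi$ be the set of its roots in $F_u$, so that $|B_\varphi|=k_u-|\varphi|$. Let $r_\varphi\colon F_u\to B_\varphi$ send each point to the root of its component. We define a system $F^\varphi$ over $\Gm/u$ by keeping the remaining fibres and maps, and setting
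\[
a\cdot(eg)=r_\varphi(a\cdot e)\cdot g\,.
\]
Its total digraph is denoted by $\tG_\varphi$ and its quotient polynomial by $\sQ_\varphi$. We write $\sQ_{\varphi,j}$ for the part of $\sQ_\varphi$ of degree $j$ in the shortcuts.

\begin{lemma}\label{lemma:block}
Let $L$ be the Laplacian of the digraph on $F_u$ formed by the lifts of the self-loops at $u$. Let $R_\varphi$ be the $F_u\times F_u$ matrix whose row $a$ is the indicator $\mathbf 1_{r_\varphi(a)}$. For any non-zero $\delta\in\Q(x)$ and any matrices $C,C',N$ over $\Q(x)$ of suitable sizes,
\[
\det\begin{pmatrix}\delta I+L&-C\\-C'&N\end{pmatrix}
=\sum_\varphi x^\varphi\,\delta^{\,k_u-|\varphi|}\det\big(N-\delta^{-1}C'R_\varphi C\big)\,,
\]
the sum being over all local forests at $u$.
\end{lemma}

\begin{proof}
The row indexed by $a\in F_u$ is the sum of $(\delta\mathbf 1_a,-C_a)$ and of the rows $x_e(\mathbf 1_a-\mathbf 1_{a\cdot e},0)$, where $e$ runs over the self-loops at $u$. Expand the determinant by multilinearity in these rows. If the chosen lifts contain a cycle, the corresponding rows are dependent. Otherwise they form a local forest $\varphi$, and the term is
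\[
x^\varphi\det\begin{pmatrix}J&-PC\\-C'&N\end{pmatrix}.
\]
Here $P$ is the diagonal projection onto $B_\varphi$. The row $a$ of $J$ is $\delta\mathbf 1_a$ if $a$ is a root, and $\mathbf 1_a-\mathbf 1_{a'}$ if $a\to a'$ belongs to $\varphi$. The matrix $J$ is triangular in a suitable order, so $\det J=\delta^{|B_\varphi|}$. Moreover $JR_\varphi=\delta P$, so $J^{-1}P=\delta^{-1}R_\varphi$. We conclude by taking the Schur complement.
\end{proof}

Let $\sQ^{(m)}$ be the part of $\sQ$ made of the monomials $\mu$ with $\ind_u(\mu)=m$.

\begin{prop}\label{prop:elim}
For $0\le m\le k_u-1$, we have
\[
\sQ^{(m)}=\delta_u^{\,k_u-1-m}\sum_{|\varphi|+j=m}x^\varphi\;\ol{\sQ_{\varphi,j}}\,.
\]
\end{prop}

\begin{proof}
It is enough to prove this for $\Gm^+$ and to set $y=0$. So we may assume that $\delta_u\ne0$ and $\sZ(\Gm)\neq0$. Apply Lemma~\ref{lemma:block} to $\Delta_{\tG}$, with $\delta=\delta_u$. The matrix $N-\delta_u^{-1}C'R_\varphi C$ is the Laplacian of $\tG_\varphi$ with shortcut weights $x_ex_g/\delta_u$, because these weights sum over $g$ to $x_e$. With these weights, we obtain
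\[
\sZ(\tG)=\sum_\varphi x^\varphi\,\delta_u^{\,k_u-|\varphi|}\,\sZ(\tG_\varphi)\qquad\text{and}\qquad\sZ(\Gm)=\delta_u\,\sZ(\Gm/u)\,.
\]
The second identity is the case of one-point fibres, where the only local forest is empty. Dividing and using~\eqref{eq:factor} gives
\[
\sQ=\sum_{\varphi,j}x^\varphi\,\delta_u^{\,k_u-1-|\varphi|-j}\;\ol{\sQ_{\varphi,j}}\,.
\]
No letter has target $u$. Hence the term indexed by $(\varphi,j)$ is homogeneous of degree $|\varphi|+j$ in the weights of the edges with target $u$, and the statement follows.
\end{proof}

The \emph{pivot} of a monomial $\mu$ is the smallest $u\in\V$, for the reference order, such that $\ind_u(\mu)\le k_u-1$. It exists whenever $\sum_{v\in\V}\ind_v(\mu)<\sum_{v\in\V}k_v$. If $\V\neq\emptyset$, this holds for every monomial of $\sQ$. It also holds for every monomial of $\sZ(\tG)$, since a tree has an edge with target $\partial$.

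\begin{lemma}\label{lemma:peel}
The cascades whose first vertex for $\prec$ is $u$ are in bijection with the triples $(\varphi,w,X')$ of the following kind: $\varphi$ is a local forest at $u$, $w$ is a word in the letters at $u$, and $X'$ is a cascade of $F^\varphi$ whose weight has degree $k_u-1-|\varphi|-|w|$ in the shortcuts; moreover, the monomial $x^\varphi x^w\,\ol{x^{X'}}$ has pivot $u$. This monomial is the weight of the cascade.
\end{lemma}

\begin{proof}
Let $u$ be first for $\prec$. The closed links at $u$ are the self-loops, and the open links at $u$ are the letters. So $\varphi_u$ is a local forest $\varphi$, and $w_u$ is a word $w$.

A link at $v\ne u$ neither starts nor ends at $u$. The condition on its repeated visits to $u$ says exactly that it uses no self-loop at $u$, and its visits to $u$ play no role in the conditions at other vertices. Replacing each passage through $u$ by a shortcut thus identifies the links at $v$ in $\Gm$ with the links at $v$ in $\Gm/u$. By the definition of $F^\varphi$, this preserves the operation $*$. The data at the vertices other than $u$ therefore form a triple $X'$ for $F^\varphi$.

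Condition (C1) at the vertices $v\neq u$, and condition (C2) for the pairs not involving $u$, say that $X'$ is a cascade. Condition (C1) at $u$ is the stated condition on the number of shortcuts. It implies that $\ind_u(x^X)=k_u-1-|w|\le k_u-1$.

It remains to interpret (C2) for the pairs $(u,v)$ with $v<u$. Closed links and inner visits contribute equally to $\ind_v$ and $\outd_v$. So $\ind_v(x^X)-(k_v-1)$ is the number of open links with target $v$, minus $|w_v|$. The remaining conditions thus say that $\ind_v(x^X)>k_v-1$ for all $v<u$, that is, that $u$ is the pivot of $x^X$.
\end{proof}

\subsection{Proof of the main result}
\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove (i) by induction on $|\V|$. Both sides are equal to $1$ if $\V$ is empty. Otherwise, fix $u\in\V$. By Lemma~\ref{lemma:peel} and the induction hypothesis, the cascades with first vertex $u$ are enumerated by the terms with pivot $u$ in
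\[
\sum_{|\varphi|+j\le k_u-1}x^\varphi\,\delta_u^{\,k_u-1-|\varphi|-j}\;\ol{\sQ_{\varphi,j}}\,.
\]
By Proposition~\ref{prop:elim}, these are the terms with pivot $u$ in $\sQ$. Summing over $u$ proves (i).

\smallskip

To prove (ii), fix an order $\prec$ with last vertex $z$. For $a\in F_z$, let $K_a$ be the sum of the weights of all layered forests such that $a$ is the only root of $\varphi_z$. No degree condition is imposed here. Let $c_v$ be the sum of the weights of the closed links at $v$. Let $\Lambda$ be the diagonal matrix with entries
\[
\Lambda_v=1+c_v\quad(v\neq z)\,,\qquad\Lambda_z=c_z\,.
\]
We claim that, for any system of fibres,
\begin{equation}\label{eq:claim}
\det(\Lambda-\A_\Gm)=0\qquad\text{and}\qquad K_a=\det\big(\widetilde\Lambda-\A_{\tG}\big)^{(a)}\,,
\end{equation}
where the superscript means that the row and column $a$ are deleted.

If $\V=\{z\}$, then $\Lambda-\A_\Gm=0$ and $\widetilde\Lambda-\A_{\tG}$ is the Laplacian of the lifts of the self-loops, so the claim is the matrix-tree theorem. Otherwise, let $u$ be the first vertex for $\prec$. The closed links at $u$ are the self-loops, so the block of $\widetilde\Lambda-\A_{\tG}$ indexed by $F_u$ is $I+L$. Lemma~\ref{lemma:block} with $\delta=1$ gives
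\[
\det\big(\widetilde\Lambda-\A_{\tG}\big)^{(a)}=\sum_\varphi x^\varphi\det\big(\widetilde\Lambda'-\ol{\A_{\tG_\varphi}}\big)^{(a)}
\qquad\text{and}\qquad
\det(\Lambda-\A_\Gm)=\det\big(\Lambda'-\ol{\A_{\Gm/u}}\big)\,,
\]
where $\Lambda'$ is the restriction of $\Lambda$ to $\V\setminus\{u\}$. We use the identification of links from the proof of Lemma~\ref{lemma:peel}. It shows that $\Lambda'$ is the matrix associated with $\Gm/u$, after the substitution $x_{eg}=x_ex_g$. It also shows that a layered forest of $F$ is a local forest $\varphi$ at $u$ together with a layered forest of $F^\varphi$. So~\eqref{eq:claim} follows by induction.

Now let $F$ be a covering. By~\eqref{eq:claim} and Lemma~\ref{lemma:cofactor}, the polynomial $K_a$ does not depend on $a\in F_z$. Condition (C2) involves only $\prec$ and $w$. Fix a pair $(\prec,w)$ satisfying it. The cascades $(\prec,\varphi,w)$ with root $a$ are enumerated by the terms of $x^wK_a$ which have out-degree $k-1$ at every vertex. Their total weight is therefore the same for the $k$ points of $F_z$. Summing over $(\prec,w)$ and using (i), we see that the based cascades have total weight $\sQ/k$. We conclude by~\eqref{eq:intro}.
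\end{proof}

\section{Combinatorial applications}
\label{sec:app}

We now relate the trees of $\tG$ to those of $\Gm$. Section~\ref{sub:split} gives a bijective form of vertex elimination, from which the projection is built in Section~\ref{sub:proj}. Section~\ref{sub:forests} turns cascades into spanning forests, and Section~\ref{sub:further} collects some final remarks.

\subsection{Splitting a fibre}
\label{sub:split}

In a tree of $\tG$, all the edges arriving at one point of $F_u$ share the same continuation. In a tree of $\tG_\varphi$, each of them has its own. We pass from one situation to the other by using up spare letters. The elementary step is a two-vertex case of the coding of trees by words, which goes back to Pr\"ufer~\cite{Prufer}. See~\cite{BK} for a coding of that kind for line digraphs.

\begin{lemma}\label{lemma:split}
Fix $u\in\V$, a local forest $\varphi$ at $u$, and integers $j,n,n'\ge0$ with $n'=n+|B_\varphi|-j$. There is an explicit bijection $\Psi\colon(\tT,w)\mapsto(\tT',w')$ between the following two sets:
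\begin{itemize}
\item the pairs where $\tT$ is a tree of $\tG$ whose lifts of self-loops at $u$ form $\varphi$ and which has exactly $j$ lifts of edges entering $u$, and $w$ is a word of $n$ letters;
\item the pairs where $\tT'$ is a tree of $\tG_\varphi$ with exactly $j$ shortcuts, and $w'$ is a word of $n'$ letters.
\end{itemize}
It satisfies $x^{\tT}x^w=x^\varphi\,\ol{x^{\tT'}}\,x^{w'}$. Each point outside $F_u$ keeps its edge, which is extended to a shortcut if it enters $F_u$.
\end{lemma}

\begin{proof}
Fix an outgoing edge of $\tG$ at each point of $\tV\setminus F_u$, in such a way that exactly $j$ of these edges end in $F_u$. Let $I$ be the set of sources of those $j$ edges. For $i\in I$, let $\beta(i)\in B_\varphi$ be the image under $r_\varphi$ of the target of the edge at $i$. We construct $\Psi$ separately for each such choice of edges.

Consider a partition of $I$ into blocks on which $\beta$ is constant. A \emph{labelling} assigns a letter to each block. It defines a map from $\tV\setminus F_u$ to $(\tV\setminus F_u)\cup\{\partial\}$ as follows. A point $i$ in a block labelled $g$ goes to $\beta(i)\cdot g$, and a point outside $I$ follows its fixed edge. We call the labelling \emph{acyclic} if this map has no cycle.

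A tree $\tT$ is the same as an acyclic labelling of the partition into level sets of $\beta$, together with an arbitrary letter at each point of $B_\varphi\setminus\beta(I)$. A tree $\tT'$ is the same as an acyclic labelling of the partition into singletons.

Suppose that a block $P$ is cut into two blocks $P'$ and $P''$. Given an acyclic labelling with label $g$ on $P$, and a spare letter $h$, we apply the following rule:
\begin{quote}
put $h$ on $P'$ and $g$ on $P''$ if the result is acyclic; otherwise put $g$ on $P'$ and $h$ on $P''$.
\end{quote}
We claim that this is a bijection onto the acyclic labellings of the finer partition. Fix the labels of the other blocks. If they create a cycle avoiding $P$, both sets are empty. Otherwise, for a letter $g$, let $\theta(g)\in\{\partial,P',P''\}$ record which of these three is reached first by the orbit starting at $\beta(P)\cdot g$. The label $g$ on $P$ is acyclic if and only if $\theta(g)=\partial$. The labels $(g',g'')$ on $(P',P'')$ are acyclic if and only if $(\theta(g'),\theta(g''))$ is one of
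\[
(\partial,\partial)\,,\qquad(P'',\partial)\,,\qquad(\partial,P')\,.
\]
The rule produces exactly these three cases, according as $\theta(h)$ is $\partial$, $P''$ or $P'$. This proves the claim.

Given $(\tT,w)$, form the word made of the letters at the points of $B_\varphi\setminus\beta(I)$, in the reference order, followed by $w$. Go through $I$ in the reference order, and cut each point off its block, as $P'$, unless it is already alone. Each cut removes the last letter of the current word and uses it as the spare letter. There are $j-|\beta(I)|$ cuts, and the initial word has length $n+|B_\varphi|-|\beta(I)|$. So a word $w'$ of length $n'\geq0$ remains. Each step is bijective and preserves the multiset of letters, which completes the proof.
\end{proof}

Let $\Psi_0$ denote this bijection for the system with one-point fibres. It sends a pair $(T,w)$, where $T$ is a tree of $\Gm$ with $i$ edges entering $u$, to a pair $(T',w')$, where $T'$ is a tree of $\Gm/u$ with $i$ shortcuts and $|w'|=|w|+1-i$. If $i=0$, it simply moves the edge of $T$ at $u$ to the front of the word.

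\subsection{Projecting spanning trees}
\label{sub:proj}

\begin{definition}\label{def:proj}
The map $\Pi$ from the trees of $\tG$ to the trees of $\Gm$ is defined by induction on $|\V|$. If $\V$ is empty, there is only the empty tree. Otherwise, let $u$ be the pivot of $x^{\tT}$, and let $\varphi$ be the local forest of $\tT$ at $u$. We set
\[
(\tT',w')=\Psi(\tT,\emptyset)\,,\qquad T'=\Pi(\tT')\,,\qquad(T,w)=\Psi_0^{-1}(T',w')\,,\qquad\Pi(\tT)=T\,,
\]
where $\Pi(\tT')$ refers to the system $F^\varphi$ over $\Gm/u$.
\end{definition}

The first step is possible because $|w'|=k_u-\ind_u(x^{\tT})\ge1$. So is the third: if $T'$ has $i$ shortcuts, then $|w|=|w'|+i-1\ge0$.

The map $\Pi$ is computable in polynomial time. Indeed, there are $|\V|$ levels, and only the edges and letters in use need to be written down. At each level, these are paths in $\Gm$ of total length at most $|\tV|$.

\begin{theorem}\label{thm:proj}
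For every system of fibres and every tree $T$ of $\Gm$,
\[
\sum_{\Pi(\tT)=T}x^{\tT}=x^T\cdot\sQ\,.
\]
\end{theorem}

Applied to $\Gm^+$, this is the statement on rooted spanning forests given in the introduction. Two other consequences follow.

\begin{corollary}\label{cor:arb}
Suppose that the sink is isolated, and let $v\in\V$. Then $\Pi$ partitions the arborescences of $\tG$ rooted in $F_v$ into classes indexed by the arborescences $T$ of $\Gm$ rooted at $v$. The class of $T$ has total weight $x^T\sQ$.
\end{corollary}

\begin{proof}
Add one edge $v\to\partial$, and extract the coefficient of its weight in Theorem~\ref{thm:proj}.
\end{proof}

\begin{corollary}
Give the edges positive real weights, and suppose that $\tG$ has a tree. Let $\tT$ be a random tree of $\tG$, chosen with probability proportional to its weight. Then $T=\Pi(\tT)$ has the corresponding law on the trees of $\Gm$. Moreover, $T$ is contained in the multiset of projected edges of $\tT$, and it is independent of the rest of this multiset.\qed
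\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
We use induction on $|\V|$, the empty case being trivial. Every monomial on either side has a pivot. So we may fix $u\in\V$ and compare the terms with pivot $u$. Let $i=\ind_u(x^T)$.

The recipe of Definition~\ref{def:proj} can be applied at $u$ to every tree $\tT$ with $\ind_u(x^{\tT})\le k_u-1$, whether or not $u$ is its pivot. Call the result $\Pi_u(\tT)$. It suffices to prove that
\begin{equation}\label{eq:Piu}
\sum_{\Pi_u(\tT)=T}x^{\tT}=x^T\sum_{m\le k_u-1-i}\sQ^{(m)}\,,
\end{equation}
because taking the terms with pivot $u$ in~\eqref{eq:Piu} gives the desired equality.

By Lemma~\ref{lemma:split}, the trees on which $\Pi_u$ is defined correspond to the triples $(\varphi,\tT',w')$ such that $|w'|\ge1$ and $\tT'$ has $|B_\varphi|-|w'|$ shortcuts. Such a triple satisfies $\Pi_u(\tT)=T$ if and only if $(\Pi(\tT'),w')=\Psi_0(T,w)$ for some word $w$, which is then unique.

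Fix $\varphi$ and $w$, let $(T',w')=\Psi_0(T,w)$, and define $j$ by $|w|=|B_\varphi|-1-j$. Then $|w'|=|B_\varphi|-i-j$. So the condition $|w'|\geq1$ reads $|\varphi|+j\le k_u-1-i$, and $\tT'$ must have $i+j$ shortcuts. The tree $T'$ has $i$ shortcuts. By the induction hypothesis, the trees $\tT'\in\Pi^{-1}(T')$ with $i+j$ shortcuts have total weight $x^{T'}\sQ_{\varphi,j}$, which vanishes if $j<0$. Since $\ol{x^{T'}}\,x^{w'}=x^Tx^w$, the pair $(\varphi,w)$ contributes $x^Tx^\varphi x^w\,\ol{\sQ_{\varphi,j}}$ to the left-hand side of~\eqref{eq:Piu}. Summing over all words $w$ of each length, we get
\[
\sum_{\Pi_u(\tT)=T}x^{\tT}=x^T\sum_{|\varphi|+j\le k_u-1-i}x^\varphi\,\delta_u^{\,k_u-1-|\varphi|-j}\;\ol{\sQ_{\varphi,j}}\,.
\]
By Proposition~\ref{prop:elim}, this is~\eqref{eq:Piu}.
\end{proof}

\subsection{The quotient as a sum over spanning forests}
\label{sub:forests}

Let $\tG\to\Gm$ be a covering of degree $k$, and let $\Phi$ be a forest of $\tG$ with exactly one root in each fibre. Joining these roots to $\partial$ gives a tree for the system over $\Gm^+$. We call $\Phi$ \emph{admissible} if $\Pi$ sends this tree to the star $T_0=\{\partial_v\}_{v\in\V}$. The computation of $\Pi$ eliminates the vertices of $\Gm$ one at a time. We call $\Phi$ \emph{based} if $o_z$ is one of its roots, where $z$ is the vertex eliminated last.

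\begin{theorem}\label{thm:forests}
There is an explicit weight-preserving bijection between admissible forests and cascades, under which based forests correspond to based cascades. In particular, for every $v\in\V$ and $a\in F_v$,
\[
\sZ_a(\tG)=\sZ_v(\Gm)\sum_{\Phi\ \mathrm{admissible\ and\ based}}x^\Phi\,.
\]
\end{theorem}

\begin{proof}
Consider any system over a digraph having a distinguished edge $\partial_v\colon v\to\partial$ at each vertex, and let $T_0$ be the star formed by these edges. We construct by induction a bijection from $\Pi^{-1}(T_0)$ to the set of cascades, which divides the weight by $x^{T_0}$.

We have $\Psi_0(T_0,w)=(T_0',\partial_uw)$, where $T_0'=T_0\setminus\{\partial_u\}$ is a star of $\Gm/u$ without shortcuts. So a tree $\tT$ with pivot $u$ lies in $\Pi^{-1}(T_0)$ if and only if $\Pi(\tT')=T_0'$ and $w'=\partial_uw$ for some word $w$. By Lemma~\ref{lemma:split}, such trees correspond to the triples $(\varphi,w,\tT')$ such that $\tT'\in\Pi^{-1}(T_0')$ has $k_u-1-|\varphi|-|w|$ shortcuts and $x^\varphi x^{w}\,\ol{x^{\tT'}}$ has pivot $u$. Note that the edges of the stars do not affect pivots. Replacing $\tT'$ by its cascade gives exactly the triples of Lemma~\ref{lemma:peel}, and this completes the induction. By construction, $\prec$ is the order of elimination, and $\varphi_z$ is the local forest found at the last step.

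Apply this to $\Gm^+$. The cascades whose weight does not involve $y$ are the cascades over $\Gm$. They correspond to the trees of $\Pi^{-1}(T_0)$ with exactly one lift of each $\partial_v$, that is, to the admissible forests. The root of $\Phi$ in $F_z$ keeps its edge $\partial_z$ until the last step, so it is the root of $\varphi_z$. The formula now follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Further remarks}
\label{sub:further}

Cascades have polynomial size and can be recognised in polynomial time. Hence the coefficient of a given monomial in $\sZ_a(\tG)/\sZ_v(\Gm)$, as a function of the covering and the monomial, belongs to the class $\#\mathsf P$.

\medskip

For undirected graphs, the argument of~\cite[Appendix~A]{CK} gives non-negative coefficients for every unitary representation. For directed graphs, this fails even for a rational factor of $\sQ$. Take one vertex with two self-loops, of weights $x_1$ and $x_2$, acting on $\Z/6\Z$ by $+1$ and $-1$. With $\zeta=e^{i\pi/3}$, the two faithful characters contribute the factor
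\[
\big|x_1(1-\zeta)+x_2(1-\ol\zeta)\big|^2=x_1^2-x_1x_2+x_2^2\,.
\]
So Theorem~\ref{thm:main} cannot be refined along the decomposition of $\rho$ into irreducible representations.

\medskip

Finally, our results stop short of a natural product bijection, in two respects. First, the classes $\Pi^{-1}(T)$ all have the same enumerator up to the factor $x^T$, but the order of elimination depends on $T$, and we have no efficient bijection between two different classes. Second, in Corollary~\ref{cor:arb} the root ranges over a whole fibre, whereas Theorems~\ref{thm:main} and~\ref{thm:forests} allow a prescribed root. We do not know whether there is a polynomial-time weight-preserving bijection between the arborescences of $\tG$ rooted at $a$ and the pairs formed by an arborescence of $\Gm$ rooted at $v$ and a based cascade.

\end{document}
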